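\documentclass{article}
\usepackage{amsthm,amsmath,amssymb,geometry}
\usepackage[T1]{fontenc}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{definition}[theo]{Definition}
\newtheorem{proposition}[theo]{Proposition}
\newtheorem{corollary}[theo]{Corollary}
\newtheorem{question}[theo]{Question}
\newcommand{\F}{\mathbb{F}_3}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\gate}{\mathfrak{g}}

\title{Weak amenability and hierarchically hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\begin{minipage}{0.8\textwidth}
\textsc{Abstract.} We construct a hierarchically hyperbolic group which is not weakly amenable, and which even fails the Approximation Property of Haagerup and Kraus.

The group is a twisted graph product over a triangular prism. It acts on a finite product of quasi-trees with quasi-isometrically embedded orbits, and its non-commutative $L^p$ spaces fail the operator space approximation property for all $1<p<\infty$, $p\neq2$.
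\end{minipage}
\end{center}

\section{Introduction}

In 1989, Cowling and Haagerup used \emph{weak amenability} in \cite{CH} to distinguish the von Neumann algebras of lattices in the groups $Sp(n,1)$. A discrete group is weakly amenable if the constant function $1$ is a pointwise limit of finitely supported functions which are uniformly bounded as Schur multipliers. In 1994, Haagerup and Kraus introduced in \cite{HK} a weaker condition, the \emph{Approximation Property} (AP). No exact group without AP was known until Lafforgue and de la Salle \cite{LdlS} proved that $SL(3,\mathbb{Z})$ is one.

Negative curvature is a major source of weakly amenable groups.

\begin{theo}\label{known}\cite{Ozawa,GH,Mizuta}
Hyperbolic groups, and groups acting properly on finite-dimensional $CAT(0)$ cube complexes, are weakly amenable.
\end{theo}

Behrstock, Hagen and Sisto \cite{BHS1,BHS2} defined \emph{hierarchically hyperbolic groups} as a common framework for hyperbolic groups, mapping class groups and many cubical groups. The geometry of such a group is described by its projections to a family of hyperbolic spaces. These groups have finite asymptotic dimension \cite{BHS3}, so they are exact, and they contain no higher rank lattice \cite{Haettel}. One may therefore hope for a common generalization of the two parts of Theorem \ref{known}.

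\begin{question}\label{question}
Is every hierarchically hyperbolic group weakly amenable? Does it at least have AP?
\end{question}

For mapping class groups, the first question is \cite[Question 6.7]{Survey}. We do not treat that case. We show that in general both answers are negative.

\begin{theo}\label{main}
There exists a hierarchically hyperbolic group $G$ which does not have AP. In particular, $G$ is not weakly amenable. Moreover, the structure of $G$ has a BBF colouring and all its hyperbolic spaces are quasi-trees.
\end{theo}

A BBF colouring is a finite partition of the family of hyperbolic spaces into invariant subfamilies whose members are pairwise transverse. Hagen and Petyt proved that the two additional conditions of Theorem \ref{main} imply \emph{Property (QT)} of \cite{BBF}: the group acts isometrically on a finite product of quasi-trees, and the orbit maps are quasi-isometric embeddings \cite[Corollary 1.1 and Theorem 3.1]{HP}. This gives the following corollary.

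\begin{corollary}
Property (QT) implies neither weak amenability nor AP.
\end{corollary}

In contrast, a proper action on a finite product of trees, or of hyperbolic graphs of bounded degree, does imply weak amenability \cite{Vergara}.

We deduce the failure of AP from a quantitative statement. Here $\|\varphi\|_{M_p}$ is the norm of $\varphi$ as a Schur multiplier of the Schatten class $S^p$.

\begin{theo}\label{measures}
The group $G$ carries finitely supported probability measures $(\mu_k)_{k\ge1}$, tending to $0$ pointwise, such that for all $2<p\le\infty$ and all $\varphi:G\to\mathbb{C}$,
$$|\mu_{k+1}(\varphi)-\mu_k(\varphi)|\le 3^{28}\,3^{-k(\frac12-\frac1p)}\,\|\varphi\|_{M_p}.$$
\end{theo}

\begin{corollary}\label{Lp}
The group $G$ does not have the weak Haagerup property. For every $1<p<\infty$ with $p\ne2$, the non-commutative $L^p$ space of its von Neumann algebra fails the operator space approximation property.
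\end{corollary}

The idea of moving to infinity by steps with summable errors is due to Lafforgue \cite{Lafforgue}, and was applied to multipliers in \cite{LdlS}. Versions which work directly in a discrete group appear in \cite{LSW} and \cite{Oppenheim}. Those proofs rely on algebraic groups or affine buildings of higher rank. Our estimates come instead from a lattice in a product of two trees, which is itself weakly amenable. Irreducible lattices have already been used to produce hierarchically hyperbolic groups with other unexpected properties \cite{Hughes,HV}. Our hierarchical structure is modelled on those of right-angled Artin groups and graph products \cite{BHS1,BR}. As in the work \cite{HRSS} on graph manifolds, the main point is the choice of the projections to the minimal domains.\\

\textbf{Structure of the article.} Section \ref{sAP} is a short review of multipliers. Section \ref{sB} recalls hierarchical hyperbolicity and right-angled buildings, and explains how to obtain a building from a family of groupoids.

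In Section \ref{sT}, we treat the basic piece of the construction, a product of two trees. In Section \ref{sG}, we define the group $G$.

In Section \ref{sH}, we prove that $G$ is hierarchically hyperbolic. In Section \ref{sM}, we construct the measures of Theorem \ref{measures} and conclude.

\section{Weak amenability and the Approximation Property}\label{sAP}

In this section, we fix the definitions and prove the two analytic facts that we need.

Let $G$ be a discrete group and $2\le p\le\infty$. For $\varphi:G\to\mathbb{C}$, let $\|\varphi\|_{M_p}\in[0,\infty]$ be the norm of the map $(c_{x,y})\mapsto(\varphi(xy)c_{x,y})$ on $S^p(\ell^2G)$. The more usual symbol $\varphi(x^{-1}y)$ differs by a permutation of the rows and gives the same norm. The functions with $\|\varphi\|_{M_\infty}<\infty$ form the space $B_2(G)$ of Herz--Schur multipliers. It is the dual of the closure $Q(G)$ of $\ell^1(G)$ in $B_2(G)^*$, see \cite{HK}.

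\begin{definition}
The group $G$ is \emph{weakly amenable} if $1$ is the pointwise limit of a net of finitely supported functions which is bounded in $B_2(G)$. It has the \emph{weak Haagerup property} \cite{Knudby} if the same holds with functions in $c_0(G)$. It has \emph{AP} if $1$ lies in the weak-$*$ closure of the finitely supported functions in $B_2(G)$.
\end{definition}

The first property implies the other two.

\begin{proposition}\label{criterion}
Let $\mu_k$ be finitely supported probability measures on $G$ tending to $0$ pointwise. Assume that $|\mu_{k+1}(\varphi)-\mu_k(\varphi)|\le\varepsilon_k\|\varphi\|_{M_p}$ for all $\varphi$, where $\sum\varepsilon_k<\infty$. Then no net in $c_0(G)$ which is bounded for $\|\cdot\|_{M_p}$ converges pointwise to $1$. If $p=\infty$, then $G$ does not have AP.
\end{proposition}

\begin{proof}
If $\varphi\in c_0(G)$, then $\mu_l(\varphi)\to0$, so $|\mu_k(\varphi)|\le\|\varphi\|_{M_p}\sum_{l\ge k}\varepsilon_l$. Along a net converging pointwise to $1$, the left side tends to $1$. For a bounded net and $k$ large, this is impossible.

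If $p=\infty$, the sequence $\mu_k$ converges in $Q(G)$. Its limit vanishes on finitely supported functions and takes the value $1$ at the constant function $1$.
\end{proof}

The next statement is a form of Lindsey's lemma. We set $\zeta=e^{2\pi i/3}$, and $\E$ denotes the uniform average.

\begin{lem}\label{lindsey}
Let $\beta$ be a bilinear form of rank $r$ on a product $V\times V'$ of finite $\F$-vector spaces. Let $q:V\to\F$ and $q':V'\to\F$ be any functions, and let $s:V\to G$ and $s':V'\to G$ be injective. Then
$$\Big|\E_{x,y}\,\zeta^{q(x)+q'(y)+\beta(x,y)}\varphi\big(s(x)s'(y)\big)\Big|\le3^{-r(\frac12-\frac1p)}\|\varphi\|_{M_p}.$$
\end{lem}

\begin{proof}
By orthogonality of characters, the matrix $c_{x,y}=(|V||V'|)^{-1/2}\zeta^{q(x)+q'(y)+\beta(x,y)}$ has $3^r$ non-zero singular values, all equal to $3^{-r/2}$. The average is the coefficient of the matrix $(\varphi(s(x)s'(y))c_{x,y})$ between two constant unit vectors. It is therefore at most $\|\varphi\|_{M_p}\|c\|_{S^p}$.
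\end{proof}

\section{Hierarchically hyperbolic groups and right-angled buildings}\label{sB}

This section contains the geometric tools used in the rest of the paper.

\subsection{Hierarchically hyperbolic groups}

We use the definition of \cite{BHS2} in its equivalent form without downward relative projections, see \cite[Proposition 1.11]{BHS2} and \cite[Section 2.2]{BR}.

Let $G$ act properly and cocompactly on a connected locally finite graph $X$. The data are a constant $\kappa$ and a set of \emph{domains}, with a partial order $\sqsubseteq$ (nesting) having a greatest element, and a symmetric relation $\perp$ (orthogonality). Two domains which are neither comparable nor orthogonal are \emph{transverse}, written $U\pitchfork V$. We write $\sqsubset$ for strict nesting. Each domain $V$ has a $\kappa$-hyperbolic space $\C V$ and a map $\pi_V:X\to\C V$ which is $\kappa$-coarsely Lipschitz and $\kappa$-coarsely onto. We write $d_V$ for the distance in $\C V$ and omit $\pi_V$ inside it. If $U\sqsubset V$ or $U\pitchfork V$, a non-empty set $\rho^U_V\subset\C V$ of diameter at most $\kappa$ is given.

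\begin{definition}
These data make $G$ a \emph{hierarchically hyperbolic group} if the following hold.
\begin{itemize}
\item[(H1)] Chains of domains have length at most $\kappa$. Orthogonal domains are not comparable, and $U\sqsubseteq V\perp W$ implies $U\perp W$. If $U\sqsubseteq V$, the domains nested in $V$ and orthogonal to $U$, if there are any, are all nested in one domain $V'\sqsubset V$.
\item[(H2)] If $U\pitchfork V$, then $\min\{d_U(x,\rho^V_U),d_V(x,\rho^U_V)\}\le\kappa$ for all $x$. If $U\sqsubseteq V$, then $d_W(\rho^U_W,\rho^V_W)\le\kappa$ whenever both sets are defined.
\item[(H3)] If $U\sqsubset V$ and $d_U(x,y)>\kappa$, every geodesic from $\pi_V(x)$ to $\pi_V(y)$ passes within $\kappa$ of $\rho^U_V$.
\item[(H4)] Given $V,x,y$, let $n=\kappa d_V(x,y)+\kappa$. There are at most $n$ domains $V_s\sqsubset V$, with $d_V(x,\rho^{V_s}_V)\le n$, such that every $U\sqsubset V$ with $d_U(x,y)>\kappa$ is nested in one of them.
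\item[(H5)] Given pairwise orthogonal domains $V_s$ and points $p_s\in\C V_s$, there is $x\in X$ with $d_{V_s}(x,p_s)\le\kappa$, and $d_W(x,\rho^{V_s}_W)\le\kappa$ whenever this is defined.
\item[(H6)] The distance $d_X(x,y)$ is bounded in terms of $\sup_Vd_V(x,y)$.
\item[(H7)] The group $G$ acts on the domains with finitely many orbits, preserving $\sqsubseteq$ and $\perp$. It acts on $\bigsqcup_V\C V$ by isometries $g:\C V\to\C(gV)$, and the maps $\pi_V$ and the sets $\rho^U_V$ are equivariant.
\end{itemize}
\end{definition}

\subsection{Gates and walls}

Let $I$ be a finite simplicial graph, whose vertices are called \emph{types}. For $J\subset I$, let $J^\perp$ be the set of types joined by an edge to every element of $J$. Let $X$ be the set of chambers of a building over the right-angled Coxeter group of $I$. A \emph{wall} is a parallelism class of panels. It \emph{crosses} a residue if the residue contains one of its panels. We will use the following standard facts, see \cite[Sections 2 and 3]{Caprace} and \cite[Section 2.1]{BR}.

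\begin{itemize}
\item[(B1)] Each residue $R$ has a gate map $\gate_R:X\to R$, which is constant on every minimal gallery from $x$ to $\gate_R(x)$. It maps a panel bijectively to a parallel panel if its wall crosses $R$, and to a single chamber otherwise. If $R'\subset R$, then $\gate_{R'}\gate_R=\gate_{R'}$. Finitely many pairwise intersecting residues have a common chamber.
\item[(B2)] A wall divides $X$ into convex \emph{sectors}. Two distinct adjacent chambers lie in different sectors exactly when their common panel belongs to the wall. A gallery is minimal if and only if it crosses each wall at most once.
\item[(B3)] If $R,R'$ are residues of types $J,J'$, then $\gate_R(R')$ is a residue of type $J\cap J'\cap K^\perp$, where $K$ is the set of types in a shortest gallery from $R$ to $R'$. The walls crossing it are those crossing both $R$ and $R'$. If $R$ meets $R'$, it equals $R\cap R'$.
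\item[(B4)] A residue of type $J\cup J^\perp$ is the product of a $J$-residue and a $J^\perp$-residue. Two residues are crossed by the same walls if and only if they have the same type $J$ and lie in a common residue of type $J\cup J^\perp$.
\end{itemize}

\subsection{Buildings from groupoids}\label{groupoids}

For each $i\in I$, let $\G_i$ be a groupoid with non-trivial isotropy groups, on a common set of objects $\Omega$. We compose from left to right. For each edge $\{i,j\}$, suppose that we are given a set of \emph{squares}. These are formal relations $ab=b'a'$ between two paths with the same endpoints, where $a,a'\in\G_i$ and $b,b'\in\G_j$. We assume:
\begin{itemize}
\item[(S1)] every path $ab$, and every path $b'a'$, occurs in exactly one square;
\item[(S2)] $a1=1a$ and $1b=b1$ are squares, and pasting two squares along a side gives a square;
\item[(S3)] for each triangle $\{i,j,k\}$ of $I$, the two ways of rewriting a path of type $ijk$ as a path of type $kji$ with three squares give the same result.
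\end{itemize}

Let $\G$ be the groupoid generated by the $\G_i$, with the squares as relations. Fix an object $0$, and let $X$ be the set of morphisms of $\G$ with source $0$. We say that $x,y\in X$ are $i$-adjacent if $x^{-1}y$ comes from $\G_i$. A \emph{word} is a path of non-identity morphisms of the $\G_i$. It is \emph{reduced} if its sequence of types is reduced in the Coxeter group. A \emph{swap} replaces two consecutive letters by the other side of their square. The following proposition is the analogue of Green's normal form \cite{Green}.

\begin{proposition}\label{normalform}
Every morphism of $\G$ is represented by a reduced word, unique up to swaps, and determined by the morphism and the sequence of types. The groupoids $\G_i$ embed in $\G$, and $X$ is a right-angled building of type $I$.
\end{proposition}

\begin{proof}
Give the positions of a word the partial order generated by $m<n$ when $m$ comes before $n$ and their types are not joined by an edge. Swaps reach exactly the linear extensions of this order. By Tits' solution of the word problem in the symmetric group, two sequences of swaps leading to the same extension differ by cancellations, commutations and braid moves. By (S1) and (S3), each extension thus determines one word.

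Two positions of the same type with nothing between them in the partial order can be \emph{merged}: make them neighbours, multiply the two letters, and delete the product if it is an identity. Any two extensions in which they are neighbours are related by moves treating the pair as one block. By (S2), the result is therefore well defined up to swaps. Given two such pairs, disjoint or not, there is an extension in which both are pairs of neighbours. Hence merging is locally confluent on words modulo swaps. It decreases the length, so by Newman's lemma each morphism is represented by a unique class in which no merge is possible. These are the classes of reduced words.

Let $\delta(x,y)$ be the element of the Coxeter group spelled by the types of a reduced word for $x^{-1}y$. A reduced sequence of types represents $\delta(x,y)$ if and only if it is the type of a gallery from $x$ to $y$. This is the definition of a building in \cite[Chapter 3]{Ronan}.
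\end{proof}

\section{The case of a product of two trees}\label{sT}

In this section, we describe the lattice which provides the bilinear forms for Lemma \ref{lindsey}. It comes from a linear bireversible automaton, of the kind studied in \cite{BDR,SS}.

Let $A=\F^6$, and let $F$ be the free group with basis $\{[a]\mid a\in A\}$. We identify the positive words of length $k$ with $A^k$. Set
$$\Gamma=\langle\,h_a,v_b\ (a,b\in A)\mid v_bh_a=h_{a+b}v_{a-b}\,\rangle,$$
and define homomorphisms $h,v:F\to\Gamma$ by $h([a])=h_a$ and $v([b])=v_b$.

Each of the four pairs $(a,b)$, $(a+b,b)$, $(a,a-b)$, $(a+b,a-b)$ takes every value in $A^2$ exactly once. The presentation complex is therefore a complete square complex, and its universal cover is the product of two copies of the Cayley tree of $F$ \cite{Wise,BM}. In particular, the equation
\begin{equation}\label{square}
h(u)v(w)=v(w')h(u')
\end{equation}
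defines a bijection $(u',w')\mapsto(u,w)$ of $F^2$. For fixed $w'$, the map $u\mapsto u'$ is an automorphism of the Cayley tree, and so is $w'\mapsto w$ for fixed $u$. On positive words, (\ref{square}) restricts to a linear bijection of $A^k\times A^l$.

Let $\mathrm{Sym}\subset A\otimes A$ be the space of symmetric tensors. It has dimension $21$ and is spanned by the tensors $a\otimes a$. Let $N:F\to\mathrm{Sym}$ be the homomorphism with $N([a])=a\otimes a$.

\begin{proposition}\label{rank}
Let $\lambda$ be a non-zero linear form on $\mathrm{Sym}$. For $(u',w')\in A^k\times A^l$ and $u$ given by (\ref{square}), we have
$$\lambda\big(N(u)-N(u')\big)=q(w')+q'(u')+\beta(w',u'),$$
where $q,q'$ are functions and $\beta$ is a bilinear form of rank at least $\min(k,l)$.
\end{proposition}

\begin{proof}
Encode $[a_0]\cdots[a_{k-1}]$ by $a(t)=\sum a_nt^n$ modulo $t^k$. When we push a letter $v_b$ from the left to the right of $h_{a_0}\cdots h_{a_{k-1}}$, its index takes the values $b_0=b$, $b_{n+1}=a_n-b_n$, and $a_n$ is replaced by $a_n+b_n$. Thus $\sum b_nt^n=(b+ta(t))/(1+t)$, and $a(t)$ is replaced by
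$$\psi\,a(t)+\frac b{1+t},\qquad\text{where }\psi=1+\frac t{1+t}.$$
For $w'=[w'_0]\cdots[w'_{l-1}]$ we obtain
$$u=\psi^lu'+\sum_{n=0}^{l-1}\frac{\psi^n}{1+t}\,w'_n=M_1u'+M_2w',$$
where $M_1,M_2$ are matrices over $\F$. The matrix $M_1$ is invertible. The series $\psi^n$, $n<l$, have the same span as the series $(\psi-1)^n$, $n<l$, whose valuations are $0,\dots,l-1$. So $M_2$ has rank $\min(k,l)$.

Write $\lambda(a\otimes a)=\langle a,a\rangle$ for a non-zero symmetric bilinear form on $A$. Then $\lambda(N(u))=\sum_n\langle u_n,u_n\rangle$. Its cross term has matrix $2(M_2^{T}M_1)\otimes\langle\cdot,\cdot\rangle$, of rank at least $\min(k,l)$.
\end{proof}

\section{A twisted graph product}\label{sG}

We now define the data to which Proposition \ref{normalform} will be applied.

From now on, $I$ is the triangular prism. It consists of two triangles $L=\{1,2,3\}$ and $\bar L=\{\bar1,\bar2,\bar3\}$, called the \emph{layers}, and of the three edges $\{i,\bar\imath\}$. The bar is an involution of $I$. We denote by $i^+$ and $i^-$ the successor and the predecessor of $i$ in the cyclic order of its layer. Thus $i^\perp=\{i^+,i^-,\bar\imath\}$.

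\subsection{Objects and morphisms}

Let $E=A\times\F$. The set of objects is $\Omega=\prod_{i\in I}\Omega_i$, where the \emph{block} $\Omega_i=E\times E\times\F\times\F$ has \emph{plain} coordinates $(e_i,e_i',c_i^+,c_i^-)$. The block $\Omega_i$ is \emph{active} at an object if $c_i^+=c_i^-$. We also use the \emph{hatted} coordinates $(\hat e_i,\hat e'_i,c_i^+,c_i^-)$, where
$$(\hat e_i,\hat e_i')=\begin{cases}(e_i,e_i')&\text{if the block is active,}\\(e_i',e_i)&\text{otherwise.}\end{cases}$$

For $j\in I$, we write $\omega\sim_j\omega'$ if, in each block $\Omega_i$, the two objects differ only as follows.
\begin{center}
\begin{tabular}{c|c|c}
type $j$&may change&must keep\\\hline
$i$&$e_i,e_i'$&$c_i^+,c_i^-$\\
$i^\pm$&$c_i^\pm$&$e_i,e_i',c_i^\mp$\\
$\bar\imath$&$\hat e_i$&$\hat e_i',c_i^+,c_i^-$\\
$\bar\imath^{\,\pm}$&everything&nothing
\end{tabular}
\end{center}

A choice of plain or hatted coordinates in each block is called a \emph{chart}. It makes $\Omega$ a vector space over $\F$. We use five charts.
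\begin{itemize}
\item The chart of a layer is plain on the three blocks of this layer and hatted on the others. For $j$ in the layer, the classes of $\sim_j$ are the cosets of a coordinate subspace $H_j$.
\item The chart of an edge $\{i,\bar\imath\}$, $i\in L$, is hatted on $\Omega_i$ and $\Omega_{\bar\imath}$, and plain on the other blocks. The classes of $\sim_i$ and of $\sim_{\bar\imath}$ are the cosets of two coordinate subspaces. Their intersection $B_i$ has coordinates $\hat e_i$, $\hat e_{\bar\imath}$, and one coordinate $c^\pm$ from each of the other four blocks. So $\dim B_i=18$.
\end{itemize}
For $i\in L$, we fix a linear surjection $\mathrm{Sym}\to B_i$, and denote by $N_i:F\to B_i$ its composition with $N$.

Let $\G_i$ be the groupoid of triples $(\omega,f,\omega')$ with $\omega\sim_i\omega'$ and $f\in F$, with the product $(\omega,f,\omega')(\omega',f',\omega'')=(\omega,ff',\omega'')$. We call $f$ the \emph{label}. We call $\omega'-\omega\in H_i$, computed in the chart of the layer of $i$, the \emph{increment}.

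Define $\sigma:E\to F$ by $\sigma(a,0)=1$ and $\sigma(a,\pm1)=[a]^{\pm1}$, and set
$$Y_i^\pm(\omega)=\begin{cases}\sigma(e_i)&\text{if }c_i^\pm=1,\\1&\text{otherwise.}\end{cases}$$
The \emph{shifted label} of $(\omega,f,\omega')\in\G_i$ is $Y_i^+(\omega)^{-1}f\,Y_i^+(\omega')$. Shifted labels multiply under composition, and a morphism is determined by its endpoints and its shifted label.

\subsection{Squares}

If $i,j$ lie in the same layer, $ab=b'a'$ is a square when opposite sides have the same label and the same increment.

Now let $i\in L$. Consider two paths
$$\alpha\xrightarrow{\ u\ }\omega\xrightarrow{\ w\ }\alpha'\qquad\text{and}\qquad\alpha\xrightarrow{\ w'\ }\eta\xrightarrow{\ u'\ }\alpha',$$
of types $i\,\bar\imath$ and $\bar\imath\,i$, where $u,w,w',u'$ are the \emph{shifted} labels. The coordinates $c_i^\pm$ and $c_{\bar\imath}^\pm$ are the same at the four corners. The two paths form a square when both of the following conditions hold.
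\begin{itemize}
\item If $\Omega_i$ and $\Omega_{\bar\imath}$ are both active, the shifted labels satisfy (\ref{square}). Otherwise $u'=u$ and $w'=w$.
\item In the chart of $\{i,\bar\imath\}$,
\begin{equation}\label{corner}
\alpha-\omega+\alpha'-\eta=N_i(u)-N_i(u').
\end{equation}
\end{itemize}

\begin{proposition}
These squares satisfy (S1), (S2) and (S3).
\end{proposition}

\begin{proof}
Inside a layer, a swap only reorders labels and increments, so all three conditions hold. The layers are the only triangles of $I$.

For the edge $\{i,\bar\imath\}$, either path determines the shifted labels of the other, and then (\ref{corner}) determines the missing corner. This corner lies in the required classes because the right side of (\ref{corner}) belongs to $B_i$. This proves (S1). Degenerate squares satisfy both conditions. The first condition is an equation in $\Gamma$ or in $F\times F$, so it is preserved by pasting. Both sides of (\ref{corner}) are additive under pasting in either direction. This proves (S2).
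\end{proof}

Let $\G$ and $X$ be as in Subsection \ref{groupoids}, where $0$ is the object with all coordinates zero. The groupoid $\G$ is connected, by the last line of the table.

\begin{definition}
The group $G$ is the isotropy group of $\G$ at $0$.
\end{definition}

We make $X$ a graph by joining distinct chambers $x,y$ when $x^{-1}y$ belongs to some $\G_i$ and has a label of length at most $1$. This graph is connected and locally finite. The group $G$ acts freely on its vertices by left multiplication, with $|\Omega|$ orbits. The distance in this graph is $d_X$. Galleries, on the other hand, always refer to the building. We evaluate a function on $\Omega$ at a chamber by taking its target.

\section{The group $G$ is hierarchically hyperbolic}\label{sH}

We first attach a tree to each wall. This is the only part of the section which uses the form of the squares.

\subsection{The tree of a wall}

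Let $\Pi$ be an $i$-panel. Identify $x,y\in\Pi$ when $x^{-1}y$ has trivial label, and denote the class of $x$ by $\ell(x)$. The group $F$ acts simply transitively on the right on these classes, with $\ell(y)=\ell(x)f$ when $x^{-1}y$ has label $f$. They thus form a copy $T_\Pi$ of the Cayley tree.

Let $j\in i^\perp$, and let $\Pi,\Pi'$ be two $i$-panels in one $\{i,j\}$-residue. For $x\in\Pi$, let $x'$ be the chamber of $\Pi'$ which is $j$-adjacent to $x$. We define a \emph{transport} $T_\Pi\to T_{\Pi'}$ by
$$\ell(x)\mapsto\ell(x')\quad\text{if }j=i^\pm,\qquad\qquad\ell(x)Y_i^+(x)\mapsto\ell(x')Y_i^+(x')\quad\text{if }j=\bar\imath.$$
In the first case labels are preserved, so this is an $F$-equivariant isometry. In the second case, fix $x\in\Pi$. If $x^{-1}y$ has shifted label $u$, then $\ell(y)Y_i^+(y)=\ell(x)Y_i^+(x)u$. In these coordinates, the transport sends the shifted label of one side of a square to that of the opposite side, the side $x^{-1}x'$ being fixed. By Section \ref{sT}, it is a well-defined isometry. If $\Omega_i$ is not active on $\Pi$, it is $F$-equivariant.

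Let $W$ be the wall of $\Pi$, and let $P_W$ be the union of its panels, a residue of type $\{i\}\cup i^\perp$. These panels are indexed by the chambers of an $i^\perp$-residue. By the formulas above, transports of one type compose to the transport of that type, and transports of types $i^+$ and $i^-$ commute. By Proposition \ref{normalform}, transport around any closed gallery is the identity. All the trees $T_\Pi$, $\Pi\in W$, are therefore identified with a single tree $\C W$. We obtain a map $\ell:P_W\to\C W$, and we set $\pi_W=\ell\circ\gate_{P_W}$.

\begin{proposition}\label{level}
If $R\subset P_W$ is a residue of type $\{i^+,\bar\imath\}$ or $\{i^-,\bar\imath\}$, then $\ell(R)$ has diameter at most $2$.
\end{proposition}

\begin{proof}
The elements $Y_i^\pm(x)$ have length at most $1$. It is enough to show that $\ell(x)Y_i^\pm(x)$ is constant on each residue of type $\{i^\mp,\bar\imath\}$.

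A step of type $i^\mp$ preserves $\ell$, the action of $F$, and the coordinates $e_i,c_i^\pm$. So it preserves this point. A step of type $\bar\imath$ preserves $\ell(x)Y_i^+(x)$ by definition. If $\Omega_i$ is active, then $Y_i^-=Y_i^+$ at both ends of the step, and we are done. If it is not active, the step preserves $e_i=\hat e_i'$, hence both $Y_i^+$ and $Y_i^-$. The transport is then $F$-equivariant, so it also preserves $\ell(x)Y_i^-(x)$.
\end{proof}

We do not claim that $\ell$ is bounded on a whole $i^\perp$-residue, as it would be in an ordinary graph product. For this reason we will use only some of the residues as domains.

\subsection{Domains and projections}

A subset of $I$ is \emph{closed} if it has the form $K^\perp$. Closed sets are stable under intersection and satisfy $J^{\perp\perp}=J$. The non-empty closed sets are $I$, the six sets $i^\perp$, the six pairs of non-adjacent types, and the six singletons. In particular, a closed set strictly contained in $i^\perp$ lies in $\{i^+,\bar\imath\}$ or in $\{i^-,\bar\imath\}$.

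A \emph{domain} is the set $V$ of walls crossing a residue $R$ of non-empty closed type $J=J_V$. We call $R$ a residue of $V$. By (B4), the residues of $V$ fill a residue $P_V$ of type $J\cup J^\perp$. Let $S$ be the domain of all walls. For $V\ne S$, the $J^\perp$-residues in $P_V$ define a domain $V^\perp$, and $P_{V^\perp}=P_V$. We identify a wall $W$ with the domain $\{W\}$.

Nesting is inclusion, and $U\perp V$ means $U\subset V^\perp$. By (B3) and (B4),
\begin{equation}\label{relations}
\begin{aligned}
U\sqsubseteq V&\iff P_U\cap P_V\ne\emptyset\text{ and }J_U\subset J_V,\\
U\perp V&\iff P_U\cap P_V\ne\emptyset\text{ and }J_U\subset J_V^\perp.
\end{aligned}
\end{equation}

If $V$ is not a wall, choose a residue $R$ of $V$. Let $\C V$ be the graph on $R$ in which two chambers are joined when they lie in a residue of closed type strictly contained in $J_V$. Set $\pi_V=\gate_R$. The product structure of $P_V$ canonically identifies the graphs and the maps obtained from different choices of $R$. For every domain, $\pi_V$ factors through $\gate_{P_V}$, and maps each residue of $V$ onto the vertices of $\C V$. When $U\sqsubset V$ or $U\pitchfork V$, we set $\rho^U_V=\pi_V(P_U)$.

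\begin{lem}\label{bounded}
Let $U,V$ be domains and let $R'$ be a residue of $U$. Then $\pi_V(R')$ has diameter at most $2$, unless $V\sqsubseteq U$, or $V$ is a wall and $U=V^\perp$. Moreover, every set $\rho^U_V$ has diameter at most $4$.
\end{lem}

\begin{proof}
Assume that $V\not\sqsubseteq U$. Suppose first that $V$ is not a wall, and let $R$ be a residue of $V$. By (B3), $\gate_R(R')$ is a residue of closed type whose set of walls is $U\cap V\ne V$. So it has diameter at most $1$ in $\C V$.

Suppose that $V$ is a wall of type $i$. The residue $\gate_{P_V}(R')$ is not crossed by $V$, so by (B3) its type is a closed subset of $i^\perp$. If it equals $i^\perp$, then $V^\perp\sqsubseteq U\ne S$, and hence $U=V^\perp$. Otherwise Proposition \ref{level} applies.

Finally, if $U\sqsubset V$ or $U\pitchfork V$, neither exception occurs for $U$ or for $U^\perp$. We conclude with the product structure of $P_U$.
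\end{proof}

In particular, a step across a wall $W$ moves $\pi_V$ by at most $2$ if $V\ne W$, and moves $\pi_W$ by the length of its label. So all the maps $\pi_V$ are $2$-Lipschitz for $d_X$.

\begin{lem}\label{passes}
If $d_V(x,y)>10$, every minimal gallery from $x$ to $y$ meets $P_V$.
\end{lem}

\begin{proof}
Suppose that a minimal gallery avoids $P_V$, and let $z$ be one of its chambers. Let $W$ be a wall crossed by a minimal gallery from $z$ to $\gate_{P_V}(z)$. By (B1), $W$ does not cross $P_V$. So $W\pitchfork V$, and $P_V$ lies in a sector $\Sigma$ of $W$ which does not contain $z$. For any chamber $z'\notin\Sigma$, a minimal gallery from $z'$ to $\gate_{P_V}(z')$ meets $P_W$, and therefore $\pi_V(z')\in\rho^W_V$.

Since $\Sigma$ is convex, $x$ or $y$ lies outside $\Sigma$. Hence $\pi_V(z)$ is within $4$ of $\pi_V(x)$ or of $\pi_V(y)$. This holds for every $z$ on the gallery. As the gallery avoids $P_V$, each step moves $\pi_V$ by at most $2$. Thus $d_V(x,y)\le10$.
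\end{proof}

\begin{lem}\label{bottleneck}
Suppose that $V$ is not a wall, and let $z$ lie on a minimal gallery from $x$ to $y$. Every path in $\C V$ from $\pi_V(x)$ to $\pi_V(y)$ passes within $3$ of $\pi_V(z)$. Moreover, the graphs $\C V$ are uniformly quasi-isometric to trees.
\end{lem}

\begin{proof}
Let $R$ be a residue of $V$. By (B1) and (B2), $\gate_R$ maps minimal galleries to minimal galleries, up to repetitions. So we may assume that $x,y,z\in R$ and $x\ne y$. Then $z\in P_W$ for a wall $W$ separating $x$ from $y$, say of type $i$. The residue $P_W\cap R$ has type $\{i\}\cup(J_V\cap i^\perp)$, so its diameter in $\C V$ is at most $2$. Any path from $x$ to $y$ has an edge whose endpoints are separated by $W$. The residue which defines this edge meets $P_W$. This proves the first statement.

Let $m$ be a point on a geodesic of $\C V$ from $x$ to $y$. A minimal gallery from $x$ to $y$ is a path in the $3$-neighbourhood of this geodesic, so it passes within $7$ of $m$. Hence every path from $x$ to $y$ passes within $10$ of $m$. This is the bottleneck property, which characterizes quasi-trees \cite[Theorem 4.6]{Manning}.
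\end{proof}

\subsection{Verification of the axioms}

\begin{theo}\label{HHG}
These data make $G$ a hierarchically hyperbolic group with a BBF colouring, and all the spaces $\C V$ are quasi-trees.
\end{theo}

\begin{proof}
The conditions on $\C V$, $\pi_V$ and $\rho^U_V$ have been proved above.

(H1) The properties of the two relations follow from their definitions and (\ref{relations}). Chains have at most four elements. Let $U\sqsubset V$ and $z\in P_U\cap P_V$. By (B3), $V\cap U^\perp$ is the set of walls of the residue of type $J_V\cap J_U^\perp$ through $z$. If it is non-empty, it is the required domain $V'$.

(H2) Let $U\pitchfork V$ and $z=\gate_{P_V}(x)$. If $d_U(x,\rho^V_U)>10$, then $d_U(x,z)>10$. By Lemma \ref{passes}, a minimal gallery from $x$ to $z$ meets $P_U$. The map $\pi_V$ is constant on this gallery, so $\pi_V(x)\in\rho^U_V$. If $U\sqsubseteq V$, then $P_U$ meets $P_V$, so $\rho^U_W$ meets $\rho^V_W$.

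(H3) Let $U\sqsubset V$ and $d_U(x,y)>10$. By Lemmas \ref{passes} and \ref{bottleneck}, every path from $\pi_V(x)$ to $\pi_V(y)$ passes within $3$ of $\rho^U_V$.

(H4) We may assume that $V$ is not a wall. Let $d=d_V(x,y)$, $x_0=\gate_{P_V}(x)$ and $x_{d+1}=\gate_{P_V}(y)$. Let $R$ be the residue of $V$ through $x_0$, and let $x_0,\dots,x_d=\gate_R(y)$ be a geodesic of $\C V$. Take for the $V_s$ all the domains $V'\sqsubset V$ such that $P_{V'}$ contains one of $x_0,\dots,x_{d+1}$. There are at most $18(d+2)$ of them, and $d_V(x,\rho_V^{V_s})\le d$. Let $U\sqsubset V$ be nested in none of them. In particular, $P_U$ contains no $x_n$.

We have $d_U(x,x_0)\le10$. Otherwise a minimal gallery from $x$ to $x_0$ would meet $P_U$, and we would get $x_0\in\gate_{P_V}(P_U)=P_V\cap P_U$. In the same way, $d_U(x_{d+1},y)\le10$.

Two distinct consecutive chambers $x_n,x_{n+1}$ lie in a residue of some $V_s$ or, for $n=d$, of $V^\perp$. This domain does not contain $U$. It is not $U^\perp$ either, since $x_n\notin P_U$. By Lemma \ref{bounded}, $d_U(x_n,x_{n+1})\le2$.

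The indices $n\le d$ with $d_V(x_n,\rho^U_V)\le3$ lie in an interval of length at most $10$. By (H3), the parts of the geodesic before and after this interval each contribute at most $10$ to $d_U$. At most $13$ steps remain, including the one from $x_d$ to $x_{d+1}$. Altogether, $d_U(x,y)\le66$.

(H5) There are at most three domains $V_s$. By (\ref{relations}) and (B1), we can choose a chamber in $\bigcap_sP_{V_s}$. Moving it inside its $J_{V_s}$-residue keeps it in this intersection, and allows us to give $\pi_{V_s}$ any prescribed vertex as value. For $s'\ne s$, such a move does not change $\pi_{V_{s'}}$ if $V_{s'}$ is not a wall. It changes it by at most $2$ if both domains are walls. We adjust first the domains which are not walls, and then the walls. The resulting chamber $x$ has $d_{V_s}(x,p_s)\le5$. Since $x\in P_{V_s}$, we also have $\pi_W(x)\in\rho^{V_s}_W$.

(H6) Suppose that $d_V(x,y)\le r$ for all $V$, with $r\ge1$. If $V$ is not a wall, a wall of $V$ separating $x$ from $y$ separates two consecutive vertices of a fixed geodesic from $\pi_V(x)$ to $\pi_V(y)$. So it belongs to one of at most $r$ domains strictly nested in $V$. Starting from $S$, we find that at most $r^3$ walls separate $x$ from $y$. Consider the step of a minimal gallery which crosses one of them, $W$. The other steps move $\pi_W$ by at most $2$ each, so the label of this step has length at most $r+2r^3$. Therefore $d_X(x,y)\le r^3(r+2r^3)$.

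(H7) The group $G$ preserves types, targets and labels, and everything was defined from these. It has finitely many orbits of chambers, hence of domains.

Finally, by (\ref{relations}), distinct domains of the same type are transverse. The partition of the domains by type is thus a BBF colouring.
\end{proof}

\section{The group $G$ does not have the Approximation Property}\label{sM}

In this section, we fix $2<p\le\infty$ and a function $\varphi$ on $G$ with $\|\varphi\|_{M_p}<\infty$. We set
$$\varepsilon_k=2\cdot3^{24}\cdot3^{-k(\frac12-\frac1p)}\|\varphi\|_{M_p}.$$

\subsection{Strategy of the proof}

We average $\varphi$ over paths of type $1\,2\,3\,\bar1\,\bar2\,\bar3$ with long random labels. The average hardly changes when we move the middle object of the path along some $B_i$, keeping the shifted labels of types $i,\bar\imath$ and the ordinary labels of the other types. Since the two kinds of labels differ, six such moves can bring the middle object back to $0$ and leave one label longer by one letter.

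Choose a morphism $\tau_\omega$ from $0$ to each object $\omega$. For $g:\omega\to\omega'$ in $\G$, set $\mathrm{pr}(g)=\tau_\omega g\tau_{\omega'}^{-1}$. This is a homomorphism $\G\to G$, injective on the morphisms with given endpoints.

Let $\omega\in\Omega$ and $f=(f_i)\in F^I$. Choose $\xi_i\in H_i$ independently and uniformly, subject to
$$e_i(\xi_i)=e_i(\omega)\quad\text{for }i\in L,\qquad\qquad e_i(\xi_i)=-e_i(\omega)\quad\text{for }i\in\bar L.$$
Let $g$ be the product of the path of type $1\,2\,3\,\bar1\,\bar2\,\bar3$ with middle object $\omega$, labels $f_i$ and increments $\xi_i$. We denote by $\Phi(\omega,f)$ the expectation of $\varphi(\mathrm{pr}(g))$. Reordering the three types of a layer, with the same labels and increments, does not change $g$.

\subsection{Moving the middle object}

Let $i\in L$, and fix the four labels $f_j$, $j\ne i,\bar\imath$. For $\omega\in\Omega$ and $u,w\in F$, let $f^\omega(u,w)\in F^I$ be obtained by adding
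$$f_i=u\,Y_i^+(\omega)^{-1},\qquad f_{\bar\imath}=Y_{\bar\imath}^+(\omega)\,w.$$

\begin{proposition}\label{move}
Assume that $\omega\sim_i\tilde\omega$ and $\omega\sim_{\bar\imath}\tilde\omega$, and that $\Omega_i$ and $\Omega_{\bar\imath}$ are active at $\omega$. Let $\mathcal{A}\subset A^k\times A^l$ be an affine subspace of codimension at most $6$. Then
$$\Big|\E_{(u,w)\in\mathcal{A}}\Big(\Phi\big(\omega,f^\omega(u,w)\big)-\Phi\big(\tilde\omega,f^{\tilde\omega}(u,w)\big)\Big)\Big|\le\varepsilon_{\min(k,l)}.$$
\end{proposition}

\begin{proof}
Put $i$ last in its layer and $\bar\imath$ first in its layer. The path becomes
$$g=g_-\cdot(\alpha\to\omega\to\alpha')\cdot g_+.$$
The object $\alpha$ is uniform among those with $\alpha\sim_i\omega$ and $e_i(\alpha)=0$. The object $\alpha'$ is uniform among those with $\alpha'\sim_{\bar\imath}\omega$ and $e_{\bar\imath}(\alpha')=0$. In particular $Y_i^+(\alpha)=Y_{\bar\imath}^+(\alpha')=1$, so the two middle morphisms have shifted labels $u$ and $w$. We also have $e_j(\omega)=e_j(\tilde\omega)$ for $j\neq i,\bar\imath$. Hence the law of $(g_-,\alpha,\alpha',g_+)$ is the same for $\omega$ and $\tilde\omega$, and does not depend on $(u,w)$. We fix these four variables, and work in the chart of $\{i,\bar\imath\}$.

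Swap the two middle morphisms. We get a path $\alpha\to\eta\to\alpha'$ whose shifted labels $w',u'$ are given by (\ref{square}). By (\ref{corner}),
$$\eta=\alpha+\alpha'-\omega-D(u',w'),\qquad\text{where }D(u',w')=N_i(u)-N_i(u').$$
So $\eta$ lies in the coset $C=\alpha+\alpha'-\omega+B_i$, which is the same for $\tilde\omega$.

For any $\eta\in C$, let $s_\eta(w')$ be the image under $\mathrm{pr}$ of $g_-$ followed by the morphism $\alpha\to\eta$ of $\G_{\bar\imath}$ with shifted label $w'$. Let $s'_\eta(u')$ be the image of the morphism $\eta\to\alpha'$ of $\G_i$ with shifted label $u'$, followed by $g_+$. The maps $s_\eta$ and $s'_\eta$ are injective, and are the same for $\omega$ and $\tilde\omega$.

Let $\theta(u',w')$ be the density of the uniform measure of $\mathcal{A}$ with respect to that of $A^k\times A^l$. Since $(u,w)$ is a linear bijective function of $(u',w')$, the function $\theta$ is a sum of at most $3^6$ functions $\zeta^{\chi(u',w')}$ with $\chi$ affine. We express the equation for $\eta$ with the characters of $B_i$. The conditional average associated with $\omega$ is then
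$$\sum_{\eta\in C}\frac1{|B_i|}\sum_{\lambda\in B_i^*}\zeta^{\lambda(\eta+\omega-\alpha-\alpha')}\ \E_{u',w'}\Big[\theta(u',w')\,\zeta^{\lambda(D(u',w'))}\,\varphi\big(s_\eta(w')s'_\eta(u')\big)\Big].$$
The terms with $\lambda=0$ are the same for $\omega$ and $\tilde\omega$. A non-zero $\lambda$ pulls back to a non-zero form on $\mathrm{Sym}$. By Proposition \ref{rank} and Lemma \ref{lindsey}, the inner expectation then has modulus at most $3^6\cdot3^{-\min(k,l)(\frac12-\frac1p)}\|\varphi\|_{M_p}$. Since $|C|=3^{18}$, the result follows.
\end{proof}

\subsection{Adding one letter}

\begin{proposition}\label{letter}
Let $f=(f_i)$ consist of independent uniform positive words of fixed lengths, all at least $k$. Let $j\in I$ and $a\in A$. Define $f'$ by replacing $f_j$ with $f_j[a]$ if $j\in L$, and with $[a]f_j$ if $j\in\bar L$. Then
$$|\E\,\Phi(0,f)-\E\,\Phi(0,f')|\le6\varepsilon_k.$$
\end{proposition}

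\begin{proof}
Set $e=(a,1)$ if $j\in L$, and $e=(a,-1)$ if $j\in\bar L$. We describe an object by $(e_j,c_j^+,c_j^-)$, all the other plain coordinates being zero. Each block $\Omega_i$ with $i\ne j$ is then active, and $Y_i^+=1$. Consider the loop
$$(0,0,0)\xrightarrow{\,j\,}(e,0,0)\xrightarrow{j^+}(e,1,0)\xrightarrow{j^-}(e,1,1)\xrightarrow{\,j\,}(0,1,1)\xrightarrow{j^+}(0,0,1)\xrightarrow{j^-}(0,0,0).$$
The two ends of an arrow marked $i$ are equivalent for both $\sim_i$ and $\sim_{\bar\imath}$, and the blocks $\Omega_i$ and $\Omega_{\bar\imath}$ are active there. So Proposition \ref{move} applies to each arrow, for the edge $\{i,\bar\imath\}$, after conditioning on the other four labels.

For every arrow except the fourth, $Y_i^+=Y^+_{\bar\imath}=1$ at both ends. We take for $\mathcal{A}$ the whole space, and the labels do not change. For the last two arrows, the label of type $j$ is among those on which we condition.

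Along the fourth arrow, $Y_j^+$ changes from $\sigma(e)$ to $1$. If $j\in L$, then $u=f_j[a]$. We take for $\mathcal{A}$ the set where the last letter of $u$ is $a$, and the new label of type $j$ is $u$. If $j\in\bar L$, then $w=\sigma(e)^{-1}f_j=[a]f_j$. We take for $\mathcal{A}$ the set where the first letter of $w$ is $a$, and the new label is $w$. In both cases $f$ is replaced by $f'$.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem \ref{measures}]
Let $\mu_k$ be the law of $\mathrm{pr}(g)$ when $\omega=0$ and the six labels are independent and uniform in $A^k$. Averaging Proposition \ref{letter} over $a$ replaces one uniform label by a uniform label with one more letter. We do this for each of the six types and obtain
$$|\mu_{k+1}(\varphi)-\mu_k(\varphi)|\le36\,\varepsilon_k\le3^{28}\,3^{-k(\frac12-\frac1p)}\|\varphi\|_{M_p}.$$
Once the increments are fixed, the path is a reduced word with fixed types and endpoints. By Proposition \ref{normalform}, different labels give different elements of $G$. So every element has mass at most $|A|^{-6k}$, and $\mu_k\to0$ pointwise.
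\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The geometric statements are Theorem \ref{HHG}. By Theorem \ref{measures} and Proposition \ref{criterion} with $p=\infty$, the group $G$ does not have AP.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Lp}]
By Theorem \ref{measures} and Proposition \ref{criterion}, for $2<p\le\infty$ no net in $c_0(G)$ which is bounded for $\|\cdot\|_{M_p}$ converges pointwise to $1$. For $p=\infty$, this is the failure of the weak Haagerup property. For $1<p<\infty$, the operator space approximation property of the non-commutative $L^p$ space would give such a net, bounded even in the completely bounded norm on $S^p$ \cite[Section 3]{LdlS}. The Schur multiplier norms for two conjugate exponents are equal, so this is impossible for every $p\ne2$.
\end{proof}

\begin{thebibliography}{BHS17b}
\small
\bibitem[BBF21]{BBF} M. Bestvina, K. Bromberg and K. Fujiwara. Proper actions on finite products of quasi-trees. \emph{Ann. H. Lebesgue} 4, 2021.
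\bibitem[BDR16]{BDR} I. Bondarenko, D. D'Angeli and E. Rodaro. The lamplighter group $\mathbb{Z}_3\wr\mathbb{Z}$ generated by a bireversible automaton. \emph{Comm. Algebra} 44, 2016.
\bibitem[BHS17a]{BHS1} J. Behrstock, M. Hagen and A. Sisto. Hierarchically hyperbolic spaces I: curve complexes for cubical groups. \emph{Geom. Topol.} 21, 2017.
\bibitem[BHS17b]{BHS3} J. Behrstock, M. Hagen and A. Sisto. Asymptotic dimension and small-cancellation for hierarchically hyperbolic spaces and groups. \emph{Proc. Lond. Math. Soc.} 114, 2017.
\bibitem[BHS19]{BHS2} J. Behrstock, M. Hagen and A. Sisto. Hierarchically hyperbolic spaces II: combination theorems and the distance formula. \emph{Pacific J. Math.} 299, 2019.
\bibitem[BM00]{BM} M. Burger and S. Mozes. Lattices in product of trees. \emph{Publ. Math. IH\'ES} 92, 2000.
\bibitem[BR22]{BR} D. Berlyne and J. Russell. Hierarchical hyperbolicity of graph products. \emph{Groups Geom. Dyn.} 16, 2022.
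\bibitem[Cap14]{Caprace} P.-E. Caprace. Automorphism groups of right-angled buildings: simplicity and local splittings. \emph{Fund. Math.} 224, 2014.
\bibitem[CH89]{CH} M. Cowling and U. Haagerup. Completely bounded multipliers of the Fourier algebra of a simple Lie group of real rank one. \emph{Invent. Math.} 96, 1989.
\bibitem[GH10]{GH} E. Guentner and N. Higson. Weak amenability of CAT(0)-cubical groups. \emph{Geom. Dedicata} 148, 2010.
\bibitem[Gre90]{Green} E. Green. \emph{Graph products of groups}. PhD thesis, University of Leeds, 1990.
\bibitem[Hae20]{Haettel} T. Haettel. Hyperbolic rigidity of higher rank lattices. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 53, 2020.
\bibitem[HK94]{HK} U. Haagerup and J. Kraus. Approximation properties for group $C^*$-algebras and group von Neumann algebras. \emph{Trans. Amer. Math. Soc.} 344, 1994.
\bibitem[HP22]{HP} M. Hagen and H. Petyt. Projection complexes and quasimedian maps. \emph{Algebr. Geom. Topol.} 22, 2022.
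\bibitem[HRSS22]{HRSS} M. Hagen, J. Russell, A. Sisto and D. Spriano. Equivariant hierarchically hyperbolic structures for 3-manifold groups via quasimorphisms. arXiv:2206.12244.
\bibitem[Hug21]{Hughes} S. Hughes. Lattices in a product of trees, hierarchically hyperbolic groups, and virtual torsion-freeness. arXiv:2105.02847.
\bibitem[HV24]{HV} S. Hughes and M. Valiunas. Commensurating HNN-extensions: hierarchical hyperbolicity and biautomaticity. \emph{Comment. Math. Helv.} 99, 2024.
\bibitem[Knu16]{Knudby} S. Knudby. The weak Haagerup property. \emph{Trans. Amer. Math. Soc.} 368, 2016.
\bibitem[Laf08]{Lafforgue} V. Lafforgue. Un renforcement de la propri\'et\'e (T). \emph{Duke Math. J.} 143, 2008.
\bibitem[LS11]{LdlS} V. Lafforgue and M. de la Salle. Noncommutative $L^p$-spaces without the completely bounded approximation property. \emph{Duke Math. J.} 160, 2011.
\bibitem[LSW20]{LSW} J. L\'ecureux, M. de la Salle and S. Witzel. Strong Property (T), weak amenability and $\ell^p$-cohomology in $\tilde A_2$-buildings. arXiv:2010.07043.
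\bibitem[Man05]{Manning} J. Manning. Geometry of pseudocharacters. \emph{Geom. Topol.} 9, 2005.
\bibitem[Miz08]{Mizuta} N. Mizuta. A Bo\.zejko--Picardello type inequality for finite-dimensional CAT(0) cube complexes. \emph{J. Funct. Anal.} 254, 2008.
\bibitem[Opp23]{Oppenheim} I. Oppenheim. Banach property (T) for $SL_n(\mathbb{Z})$ and its applications. \emph{Invent. Math.} 234, 2023.
\bibitem[Oza08]{Ozawa} N. Ozawa. Weak amenability of hyperbolic groups. \emph{Groups Geom. Dyn.} 2, 2008.
\bibitem[Ron89]{Ronan} M. Ronan. \emph{Lectures on buildings}. Academic Press, 1989.
\bibitem[SS20]{SS} R. Skipper and B. Steinberg. Lamplighter groups, bireversible automata, and rational series over finite rings. \emph{Groups Geom. Dyn.} 14, 2020.
\bibitem[Ver18]{Vergara} I. Vergara. Radial Schur multipliers on some generalisations of trees. arXiv:1803.06692.
\bibitem[Ver24]{Survey} I. Vergara. An invitation to weak amenability, after Cowling and Haagerup. arXiv:2404.05513.
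\bibitem[Wis07]{Wise} D. Wise. Complete square complexes. \emph{Comment. Math. Helv.} 82, 2007.
\end{thebibliography}

\end{document}
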